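\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\red}{/\!\!/}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\ov}{\overline}
\newcommand{\BO}{\op{B}_{\op{Nis}}\op{O}}

\begin{document}

\title[Witt cancellation over projective schemes]{On splitting and Witt cancellation for quadratic forms over projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11E81, 14F42 (14J60, 14D20, 19G12)}
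\keywords{quadratic forms, isotropic subbundles, stably metabolic, $\mathbb{A}^1$-concordance, quadric bundles}

\begin{abstract}
We extend the stable-range theory of quadratic forms from affine schemes to arbitrary quasi-projective schemes over infinite fields of characteristic $\neq 2$. On a scheme of dimension $d$, a quadratic bundle whose fibers have Witt index greater than $d$ contains an isotropic line subbundle, is metabolic if it is stably metabolic, and is determined up to $\mathbb{A}^1$-concordance by its Grothendieck--Witt class. In particular, $\mathbb{A}^1$-representability for generically split forms of rank $\geq 2d+2$ holds, up to concordance, on all smooth quasi-projective varieties. Applications include a Tsen--Lang theorem for everywhere defined sections of quadric bundles, the determination of the connected components of moduli stacks of orthogonal bundles of such rank on complex cellular varieties, and an embedding of every smooth projective $d$-fold into the smooth quadric of dimension $2d+1$.
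\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about Witt's decomposition and cancellation theorems over schemes which need not be affine. Over rings, the subject goes back to Roy \cite{roy}, who proved cancellation for forms which already have a large hyperbolic summand. Wendt \cite{wendt}, motivated by the question whether stably metabolic forms are metabolic, approached it through $\Aone$-obstruction theory. He showed that a generically split form of rank $\geq 2d+2$ on a smooth affine $d$-fold splits off a hyperbolic plane, and he determined the obstruction groups in ranks $2d+1$ and $2d$.

Both methods need an affine base. The first uses elementary automorphisms, of which a bundle on a projective variety usually has none. The second uses the representability theorem of \cite{ahw}, which fails already on $\mathbb{P}^1$. For vector bundles the passage to projective varieties causes no difficulty for splitting, since a general section of a high twist has no zeros once the rank exceeds the dimension. For a quadratic bundle $E$ of rank $r$, the section must also satisfy the equation $q(s)=0$. On a projective $d$-fold and for $s\in\Gamma(E(m))$, the ratio of unknowns to equations tends to $r/2^d$. A parameter count therefore gives nothing below rank $2^d$, and above that rank it does not exclude zeros of $s$. We show that the linear bounds of the affine theory hold nevertheless.

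\subsection{Splitting and cancellation results}

Let $F$ be an infinite field of characteristic $\neq 2$ and let $X$ be a quasi-projective $F$-scheme of dimension $d$, with arbitrary singularities. Quadratic bundles are non-singular and take values in a line bundle $\Lambda$. For a point $x\in X$, let $\delta(x)$ be the dimension of its closure, and let $w_E(x)$ be the Witt index of the fiber of $E$ over the residue field $\kappa(x)$. A quadratic bundle is \emph{metabolic} if it has a Lagrangian subbundle. The following is proved in Theorems~\ref{thm:split} and \ref{thm:metabolic}.

\begin{theorem}
\label{thm:A}
Let $E$ be a quadratic bundle on $X$.
\begin{enumerate}
\item If $w_E(x)\geq\delta(x)+j$ for all $x\in X$, then $E$ has a totally isotropic subbundle of rank $j$.
\item If $E$ is stably metabolic of rank $\geq 2d+2$, then $E$ is metabolic.
\end{enumerate}
\end{theorem}

The hypothesis in (1) only involves forms over fields. For affine $X$, the proof splits off $j$ hyperbolic planes, so that over infinite fields we recover \cite[Theorem 1.1]{wendt}.

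On a projective variety, bundles move in families, and no stable invariant can determine them up to isometry. The appropriate equivalence relation is \emph{concordance}, generated by deformations over the affine line, cf.~\cite{akw}. The Witt index $w_\xi(x)$ also makes sense for a class $\xi$ in the Grothendieck--Witt group. The second main result is the following, cf.~Theorems~\ref{thm:exist} and \ref{thm:cancel}.

\begin{theorem}
\label{thm:B}
\leavevmode
\begin{enumerate}
\item Every $\xi\in\op{GW}(X,\Lambda)$ with $w_\xi(x)\geq\delta(x)$ for all $x\in X$ is the class of a quadratic bundle.
\item Let $E_0,E_1$ be quadratic bundles with $w_{E_0}(x)>\delta(x)$ for all $x\in X$. If $E_0\perp G$ and $E_1\perp G$ are concordant for some $G$, for instance if $[E_0]=[E_1]$ in $\op{GW}(X,\Lambda)$, then $E_0$ and $E_1$ are concordant.
\end{enumerate}
\end{theorem}

We list some consequences, cf.~Section~\ref{sec:consequences}. The first removes the affineness hypothesis from the representability theorem in the stable range. Here $\op{O}(r)$ denotes the split orthogonal group.

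\begin{corollary}
\leavevmode
\begin{enumerate}
\item If $F$ is perfect, $X$ is smooth and $r\geq 2d+2$, there is a natural bijection
\[
\op{H}^1_{\op{Nis}}(X,\op{O}(r))/\textrm{concordance}\;\cong\;[X,\BO(r)]_{\Aone}.
\]
\item Let $X$ be a smooth projective cellular variety over $\mathbb{C}$, such as $\mathbb{P}^d$. Every real topological vector bundle of rank $r\geq 2d+1$ on $X(\mathbb{C})$ comes from an algebraic orthogonal bundle. For $r\geq 2d+2$, the moduli stack of orthogonal bundles of each topological type is connected.
\item If $F$ is algebraically closed, the quadric bundle defined by a quadratic bundle of rank $>2^d+2d$ has a section defined on all of $X$.
\end{enumerate}
\end{corollary}

The method also has content for the trivial bundle, where it produces morphisms to quadrics. This leads to the following result, cf.~Theorem~\ref{thm:embed}.

\begin{theorem}
\label{thm:C}
Every smooth projective $F$-variety of dimension $d\geq 1$ admits a closed embedding into the split smooth projective quadric of dimension $2d+1$.
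\end{theorem}

\begin{remark}
The bounds in Theorems~\ref{thm:A} and \ref{thm:B}(2) cannot be lowered in general, cf.~Examples~\ref{ex:split}--\ref{ex:cancel}. Theorem~\ref{thm:C} is optimal as well: by \cite{fuentes}, no complex abelian variety of dimension $d\geq 2$ lies on a smooth quadric of dimension $2d$. We do not treat finite base fields, nor the projective analogue of the unstable obstruction classes of \cite{wendt}.
\end{remark}

Earlier results over projective bases mostly concern curves or small ranks. We refer to \cite{ds,cch} for reductions of structure group and isotropic subbundles on curves, to \cite{auel} for forms of rank $6$, and to \cite{akw,hy,dp} for concordance of bundles on $\mathbb{P}^2$ and on curves.

The idea of the proof is to look for a whole linear system of isotropic sections, i.e., a totally isotropic subsheaf, whose rank at each point $x$ exceeds $\delta(x)$. This numerical condition is borrowed from the basic element theory of Serre and Eisenbud--Evans \cite{serre,ee}. We improve a given subsheaf by a \emph{mutation}, which adds a hyperbolic bundle and removes it again in a different position, in the manner of algebraic surgery \cite{ranicki}. A general mutation loses no rank where the subsheaf was already large enough, and prescribing a finite jet of it raises the rank at one new point.

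\subsection{Structure of the paper}
Section~\ref{sec:prelims} fixes notation and recalls standard facts. Mutations are introduced in Section~\ref{sec:mutation} and used there to construct large isotropic subsheaves. Section~\ref{sec:lines} shows how to make a given line bundle isotropic by a concordance. The main theorems, their consequences and the examples follow in Section~\ref{sec:main}. Appendix~\ref{sec:embedding} contains the embedding theorem.

\section{Preliminaries on quadratic forms and concordance}
\label{sec:prelims}

Throughout, $F$ is an infinite field of characteristic $\neq 2$, schemes are quasi-projective over $F$, and $\cO(1)$ denotes an ample line bundle. For a point $x$ we have $\delta(x)=\op{trdeg}_F\kappa(x)$.

\subsection{Quadratic sheaves}

Fix a line bundle $\Lambda$ on $X$, and write $V^\sharp=\mathcal{H}om(V,\Lambda)$. When working at a point, we tacitly trivialize $\Lambda$.

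A \emph{quadratic sheaf} is a coherent sheaf $M$ with a symmetric bilinear form $B\colon M\otimes M\to\Lambda$. We put $q(u)=\frac12B(u,u)$. It is a \emph{quadratic bundle} if $M$ is a vector bundle and $B$ induces an isomorphism $M\cong M^\sharp$. For a vector bundle $V$, the hyperbolic bundle $\HH(V)$ is $V\oplus V^\sharp$ with $q(a,\eta)=\eta(a)$. A subsheaf is called \emph{isotropic} if $q$, and hence $B$, vanishes identically on it. Subbundles are locally direct summands. If $N$ is an isotropic subbundle of a quadratic bundle $E$, then
\[
E\red N:=N^\perp/N
\]
is a quadratic bundle, and $N$ is \emph{Lagrangian} if $N=N^\perp$. We call $E$ \emph{stably metabolic} if $E\perp G$ is metabolic for some metabolic $G$. This means that $E$ is zero in the Witt group, cf.~\cite{knebusch}.

\begin{definition}
Let $M$ be a quadratic sheaf and $x\in X$. Denote by $\ov{M}(x)$ the quotient of the fiber $M(x)=M_x\otimes\kappa(x)$ by its radical, and by $w_M(x)$ the Witt index of $\ov{M}(x)$. For a coherent subsheaf $K\subset M$, let $\ov{K}(x)$ be the image of $K_x$ in $\ov{M}(x)$, and put $\rho_K(x)=\dim\ov{K}(x)$. We call $K$ \emph{basic at $x$} if $\rho_K(x)>\delta(x)$, and \emph{basic} if this holds at all points.
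\end{definition}

The function $\rho_K$ is lower semicontinuous, because locally it is the rank of the matrix which pairs generators of $K$ with generators of $M$.

\subsection{Concordance and Grothendieck--Witt groups}

\emph{Concordance}, denoted by $\sim$, is the equivalence relation on quadratic bundles on $X$ generated by relating the fibers at $0$ and $1$ of a quadratic bundle on $X\times\Aone$ with values in the pullback of $\Lambda$. It is compatible with orthogonal sums. By Harder's theorem \cite[Chapter VII]{lam}, every non-singular quadratic form over $\kappa[t]$, for $\kappa$ a field of characteristic $\neq 2$, is extended from $\kappa$. In particular, concordant bundles have isometric fibers.

\begin{lemma}
\label{lem:rees}
If $N\subset E$ is an isotropic subbundle, then $E\sim(E\red N)\perp\HH(N)$.
\end{lemma}

\begin{proof}
This is the usual Rees construction. Locally the filtration $N\subset N^\perp\subset E$ comes from a decomposition $E\cong(E\red N)\perp\HH(N)$. Hence
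\[
t^{-1}N[t]+N^\perp[t]+tE[t]\subset E[t,t^{-1}]
\]
is a quadratic bundle on $X\times\Aone$. Its fiber at $1$ is $E$, and its fiber at $0$ is $(E\red N)\perp\HH(N)$.
\end{proof}

The group $\op{GW}(X,\Lambda)$ is the group completion of the monoid of quadratic bundles, modulo the relations $[E]=[E\red N]+[\HH(N)]$. By Lemma~\ref{lem:rees}, it maps to the group completion of the monoid of concordance classes. Therefore
\begin{equation}
\label{eq:stable}
[E_0]=[E_1]\quad\Longrightarrow\quad E_0\perp G\sim E_1\perp G\ \textrm{ for some }G.
\end{equation}
For regular $X$, pullback to $X\times\Aone$, or to any torsor under a vector bundle, is an isomorphism on $\op{GW}$. This follows from homotopy invariance and Mayer--Vietoris, cf.~\cite[Section 9]{schlichting}.

Let $G$ be a quadratic bundle. For all large $m$ there is a surjection $V=\cO(-m)^{\oplus j}\to G$ with $j\geq1$. Its kernel $G'$ is an isotropic subbundle of $\HH(V)$, and
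\begin{equation}
\label{eq:resolve}
G\perp(-G)\cong\HH(G)\cong\HH(V)\red G'.
\end{equation}
It follows that every $\xi\in\op{GW}(X,\Lambda)$ has the form $[E]-[\HH(V)]$ with $V$ a sum of line bundles. We put $w_\xi(x)=w_E(x)-\op{rk}V$, which is well defined by Witt cancellation over $\kappa(x)$.

\subsection{General position}

A property holds for \emph{general} $t$ in an affine space $\Pi$ over $F$ if it holds for all rational points of a dense open subset. Such points exist because $F$ is infinite. The empty set has infinite codimension.

\begin{lemma}
\label{lem:general}
Let $U$ be of finite type over $F$, let $T\subset U\times\Pi$ be constructible, and let $e\geq-1$. Suppose that for each $x\in U$, the fiber $T_x\subset\Pi_{\kappa(x)}$ has codimension $\geq\delta(x)-e$. Then for general $t$, the fiber $T_t\subset U$ has dimension $\leq e$. In particular, it is empty if $e=-1$.
\end{lemma}

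\begin{proof}
A point of $T$ over $x$ has transcendence degree at most $\delta(x)+\dim T_x\leq\dim\Pi+e$. Now apply the theorem on fiber dimensions to $T\to\Pi$.
\end{proof}

If $K$ is a globally generated coherent sheaf, a \emph{general section} of $K$ means a general element of a finite-dimensional $F$-space of sections which generates $K$.

\section{Mutation of isotropic subsheaves}
\label{sec:mutation}

The aim of this section is Theorem~\ref{thm:basic}, the existence of basic isotropic subsheaves. We work with quadratic sheaves because the cancellation theorem will need this generality.

\subsection{A dimension count}

Let $M$ be a quadratic sheaf and $V$ a vector bundle. Let $p=(v,\alpha)$ consist of a morphism $v\colon V\to M$ and an alternating form $\alpha\colon V\otimes V\to\Lambda$. Put
\[
\beta(a,b)=\tfrac12B(va,vb)+\alpha(a,b),
\]
so that $\beta(a,a)=q(va)$ and $\beta(a,b)+\beta(b,a)=B(va,vb)$. Then
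\[
\gamma_p\colon V\to M\perp\HH(V)=M\oplus V\oplus V^\sharp,\qquad b\mapsto(vb,\,b,\,-\beta(-,b))
\]
is a split injection with isotropic image. Over a field, the pairs $p$ form a vector space, which we denote by $P(V,M)$.

\begin{lemma}
\label{lem:count}
Over a field, let $M$ be a non-singular quadratic space, $V$ a vector space of dimension $n\geq1$, and $S\subset M\perp\HH(V)$ a linear subspace of codimension $c$. Then the closed subset $\{p\mid\gamma_p(V)\cap S\neq0\}$ of $P=P(V,M)$ has codimension $\geq c-n$.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. Let $r=\dim M$ and consider the morphism
\[
(V\setminus\{0\})\times P\to M\perp\HH(V),\qquad(b,p)\mapsto\gamma_p(b).
\]
On a fiber, $b$ is fixed, $vb$ is prescribed, and for given $v$ the functional $\alpha(-,b)$ is prescribed. These are $r$ conditions on $v$ and $n-1$ conditions on $\alpha$. So the fibers have dimension $\leq\dim P-r-n+1$. Since $\dim S=r+2n-c$, the preimage of $S$ has dimension $\leq\dim P+n-c+1$. It is stable under scaling of $b$, so its image in $P$ has dimension $\leq\dim P+n-c$.
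\end{proof}

\subsection{The mutation}

Let $K\subset M$ be an isotropic coherent subsheaf, and let $V\neq 0$ and $p=(v,\alpha)$ be as above. Define
\[
\theta\colon V\oplus K\to V^\sharp,\qquad\theta(a,s)(b)=\beta(a,b)+B(s,vb).
\]
The \emph{mutation} of $K$ along $p$ is the coherent subsheaf
\[
K^p=\op{im}\bigl(\ker\theta\to M,\ (a,s)\mapsto va+s\bigr).
\]
At a point $x$, the map $\theta(x)$ factors through a map $\ov\theta\colon V(x)\oplus\ov{K}(x)\to V^\sharp(x)$, which depends only on the image of $p$ in $P(V(x),\ov{M}(x))$.

\begin{proposition}
\label{prop:mutation}
\leavevmode
\begin{enumerate}
\item The subsheaf $K^p$ is isotropic.
\item If $\theta$ is surjective at $x$, then $\ker\ov\theta$ maps isomorphically onto $\ov{K^p}(x)$. In particular, $\rho_{K^p}(x)=\rho_K(x)$.
\item The locus in $P(V(x),\ov{M}(x))$ where $\ov\theta$ is not surjective has codimension $\geq\rho_K(x)$.
\end{enumerate}
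\end{proposition}

\begin{proof}
(1) For local sections $a$ of $V$ and $s$ of $K$ we have
\begin{equation}
\label{eq:q}
q(va+s)=\beta(a,a)+B(s,va)=\theta(a,s)(a).
\end{equation}

(2) The surjection $\theta_x$ has free target, so it splits. Thus $(\ker\theta)_x$ surjects onto $\ker\theta(x)$, and hence onto $\ker\ov\theta$. It follows that $\ov{K^p}(x)$ is the image of $\ker\ov\theta$, a space of dimension $\rho_K(x)$. Suppose that $(a,s)\in\ker\ov\theta$ satisfies $va+s=0$ in $\ov{M}(x)$. Then for all $b\in V(x)$,
\[
0=\ov\theta(a,s)(b)=\beta(a,b)-B(va,vb)=-\beta(b,a).
\]
Moreover, $va=-s$ is orthogonal to $\ov{K}(x)$. Hence every functional in the image of $\ov\theta$ vanishes on $a$. By surjectivity $a=0$, and then $s=0$.

(3) The map $\ov\theta$ fails to be surjective if and only if some $b\neq0$ satisfies $\beta(-,b)=0$ and $vb\in\ov{K}(x)^\perp$. This says that $\gamma_p(b)$ lies in $S=\ov{K}(x)^\perp\oplus V(x)\oplus0$. As $S$ has codimension $\rho_K(x)+\op{rk}V$, Lemma~\ref{lem:count} applies.
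\end{proof}

\subsection{Approximate isotropic frames}

The next lemma provides the jet which a mutation should have at a point where the rank is to be raised.

\begin{lemma}
\label{lem:jet}
Let $K\subset M$ be a coherent subsheaf which is basic outside a closed subset $Z$. Let $z$ be the generic point of a component of $Z$, with local ring $(A,\fm)$. Put $n=\delta(z)+1$ and assume $w_M(z)\geq n$. Then there are an integer $\nu\geq1$ and elements $u_1,\dots,u_n\in M_z$ such that
\begin{itemize}
\item[(a)] the $u_i$ are linearly independent in $\ov{M}(z)$;
\item[(b)] $B(u_i,u_j)\in\fm^{\nu+1}$ for all $i,j$;
\item[(c)] the image of $\varphi\colon K_z\to A^n$, $s\mapsto(B(s,u_i))_i$, contains $\fm^\nu A^n$.
\end{itemize}
These properties depend only on the $u_i$ modulo $\fm^{\nu+1}M_z$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, (c) is equivalent to $\fm^\nu A^n\subset\op{im}\varphi+\fm^{\nu+1}A^n$. So all three properties can be tested modulo $\fm^{\nu+1}$. This proves the last assertion. It also allows us to replace $(X,z)$ by an \'etale neighborhood with the same residue field, and $M$, $K$, $Z$ by their pullbacks. Indeed, this changes neither the rings $A/\fm^{\nu+1}$ nor the values of $\delta$ and $\rho_K$.

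Choose a hyperbolic subspace of dimension $2n$ in $\ov{M}(z)$ and lift a basis of it to sections of $M$ near $z$. Their Gram matrix is invertible near $z$, so they span a free non-singular orthogonal summand of $M$. The scheme of isometries from $\HH(\cO^n)$ to this summand is smooth over the base and has a $\kappa(z)$-point over $z$. After passing to an \'etale neighborhood as above, we may therefore assume that $X$ is affine, $\Lambda$ is trivial, and
\[
M=M_0\perp\HH(V),\qquad V=\cO^n.
\]

Let $\Pi$ be a finite-dimensional $F$-space of pairs $p=(v\colon V\to M_0,\alpha)$ which generates the module of all such pairs. Let $T\subset(X\setminus Z)\times\Pi$ be the closed subset where
\[
K\to V^\sharp,\qquad s\mapsto B(s,\gamma_p(-))
\]
is not surjective. Over a point $x$, this means that $\gamma_p(V(x))$ meets the subspace $\ov{K}(x)^\perp$ of $\ov{M_0}(x)\perp\HH(V(x))$ nontrivially. Since $\Pi_{\kappa(x)}$ surjects onto $P(V(x),\ov{M_0}(x))$, Lemma~\ref{lem:count} gives
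\[
\op{codim}T_x\geq\rho_K(x)-n\geq\delta(x)-\delta(z).
\]
By Lemma~\ref{lem:general}, we can choose $p$ with $\dim T_p\leq\delta(z)$.

Let the $u_i$ be the images under $\gamma_p$ of the standard basis. They satisfy (a), and $B(u_i,u_j)=0$. A proper generization $x$ of $z$ lies outside $Z$ and has $\delta(x)>\delta(z)$, so it is not in $T_p$. Hence the cokernel of $\varphi$ is supported at $\fm$, and it is killed by some $\fm^\nu$.
\end{proof}

\subsection{Existence of basic subsheaves}

\begin{theorem}
\label{thm:basic}
Let $M$ be a quadratic sheaf on $X$ with $w_M(x)>\delta(x)$ for all $x\in X$. Then $M$ has a basic isotropic coherent subsheaf.
\end{theorem}

\begin{proof}
Suppose that $K\subset M$ is isotropic and basic outside a nonempty closed subset $Z$. We will construct an isotropic subsheaf which is basic outside a strictly smaller closed subset. Starting with $K=0$ and $Z=X$, the theorem then follows by noetherian induction.

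Let $z$ be the generic point of a component of $Z$, and take $n$, $\nu$ and the $u_i$ from Lemma~\ref{lem:jet}. Let $I$ be the radical ideal sheaf of $Z$, so that $I_z=\fm$. After replacing $\cO(1)$ by a power, there is $f\in\Gamma(X,\cO(1))$ such that $X_f$ is an affine neighborhood of $z$. We trivialize $\cO(1)$ at $z$ by $f$. Multiplying all $u_i$ by a unit of $A$, we may assume $u_i\in\Gamma(X_f,M)$. Choose $m$ so large that the $f^mu_i$ extend to sections $\tilde u_i\in\Gamma(X,M(m))$, and that $I^{\nu+1}M(m)$ and $I^{\nu+1}\Lambda(2m)$ are globally generated.

Put $V=\cO(-m)^{\oplus n}$. Consider the pairs $p=(v,\alpha)$ with components
\[
v_i\in\tilde u_i+\Gamma(X,I^{\nu+1}M(m)),\qquad\alpha_{ij}\in\Gamma(X,I^{\nu+1}\Lambda(2m))\quad(i<j),
\]
where the sections range over finite-dimensional generating subspaces. They form an affine space $\Pi$. For $x\notin Z$, the affine-linear map $\Pi_{\kappa(x)}\to P(V(x),\ov{M}(x))$ is surjective, and $\rho_K(x)>\delta(x)$. By Proposition~\ref{prop:mutation}(3) and Lemma~\ref{lem:general}, we can choose $p$ such that $\theta$ is surjective on all of $X\setminus Z$. Then $K^p$ is isotropic and basic outside $Z$, by Proposition~\ref{prop:mutation}(1) and (2).

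At $z$, the $v_i$ are congruent to the $u_i$ modulo $\fm^{\nu+1}M_z$, so they satisfy (a)--(c). Let $\varphi$ be the map in (c) for the $v_i$. For every $a\in V_z$ we get
\[
\beta(a,-)\in\fm^{\nu+1}A^n\subset\varphi(\fm K_z).
\]
So there is $s\in\fm K_z$ with $\theta(a,s)=0$. The element $va+s\in K^p_z$ has the same image in $\ov{M}(z)$ as $va$. By (a), we obtain $\rho_{K^p}(z)\geq n=\delta(z)+1$. By semicontinuity, $K^p$ is basic on an open neighborhood of $z$ in $Z$, as required.
\end{proof}

\section{On prescribed isotropic line subbundles}
\label{sec:lines}

A basic isotropic subsheaf yields isotropic subbundles $\cO(-m)$ for large $m$. For cancellation we need a \emph{given} line bundle to be isotropic. This can be achieved after a concordance, even relative to an isotropic subbundle given on a closed subscheme.

\begin{proposition}
\label{prop:line}
Let $E$ be a quadratic bundle on $Y$, let $W\subset Y$ be a closed subscheme, possibly empty, and let $R\subset E|_W$ be an isotropic subbundle. Assume that
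\[
w_E(y)>\delta(y)\ \textrm{ for }y\notin W,\qquad w_{E|_W\red R}(y)>\delta(y)\ \textrm{ for }y\in W.
\]
Then for every line bundle $L$ on $Y$ there are a quadratic bundle $E'$ and an isotropic subbundle $R'\subset E'|_W$ with the following properties:
\begin{enumerate}
\item $E'\sim E$, and $[E']=[E]$ in $\op{GW}(Y,\Lambda)$;
\item $R'\cong R$ and $E'|_W\red R'\sim E|_W\red R$;
\item $L$ embeds as an isotropic subbundle of $E'$, in such a way that $L|_W\oplus R'$ is an isotropic subbundle of $E'|_W$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M=M(E,R)\subset E$ be the preimage of $R^\perp\subset E|_W$. This is a quadratic sheaf with $\ov{M}(y)=E(y)$ for $y\notin W$ and $\ov{M}(y)=(E|_W\red R)(y)$ for $y\in W$. By Theorem~\ref{thm:basic}, it has a basic isotropic subsheaf $K$.

For a morphism $\sigma\colon L\to K$, let $Z(\sigma)$ be the closed set of points $y$ at which $L(y)\to\ov{M}(y)$ vanishes. If $Z(\sigma)$ is empty, then $\sigma$ is an embedding as in (3). Given $(E,R,K,\sigma)$ with $Z(\sigma)\neq\emptyset$, we will construct a quadruple $(E_1,R_1,K_1,\sigma_1)$ of the same kind such that $(E_1,R_1)$ satisfies (1) and (2), and $\dim Z(\sigma_1)<\dim Z(\sigma)$. Starting with $\sigma=0$, this proves the proposition.

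Let $m$ be such that $K(m)$ and $L^\sharp(m)$ are globally generated, and let $\ell$ be a general section of $K(m)$. The vanishing of $\ell$ in $\ov{M}(y)$ is a condition of codimension $\rho_K(y)>\delta(y)$. For $y\notin Z(\sigma)$, the condition that $\ell$ is proportional to $\sigma$ in $\ov{M}(y)$ has codimension $\rho_K(y)-1\geq\delta(y)$. By Lemma~\ref{lem:general}, the first happens nowhere, and the second happens only on a finite set $\Sigma\subset Y\setminus Z(\sigma)$.

Thus the image $N\subset K$ of $\ell\colon\cO(-m)\to K$ is an isotropic line subbundle of $E$, and $N|_W\oplus R$ is an isotropic subbundle of $E|_W$. Put
\[
E_1=(E\red N)\perp\HH(N),
\]
and let $R_1$ be the image of $R$ in $(E\red N)|_W$. Then (1) holds by Lemma~\ref{lem:rees}. So does (2), because
\[
E_1|_W\red R_1=\bigl((E|_W\red R)\red N|_W\bigr)\perp\HH(N|_W).
\]

Since $K$ is isotropic, it lies in $N^\perp$, and we can define
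\[
K_1=K/N\oplus N^\sharp\subset E_1.
\]
This is an isotropic subsheaf of $M(E_1,R_1)$ with $\ov{K_1}(y)=\ov{K}(y)/N(y)\oplus N^\sharp(y)$. Hence $\rho_{K_1}=\rho_K$, and $K_1$ is basic. The gain is that the negative line bundle $N$ has been exchanged for the positive line bundle $N^\sharp=\Lambda(m)$. By the choice of $m$, there is a morphism $b\colon L\to N^\sharp$ which vanishes neither at the points of $\Sigma$ nor at the generic points of $Z(\sigma)$. For $\sigma_1=(\sigma\bmod N,\,b)$ we find
\[
Z(\sigma_1)=(Z(\sigma)\cup\Sigma)\cap\{b=0\}=Z(\sigma)\cap\{b=0\},
\]
and this has smaller dimension than $Z(\sigma)$.
\end{proof}

\section{The splitting and cancellation theorems, and examples}
\label{sec:main}

In this section, $X$ is a quasi-projective $F$-scheme of dimension $d$.

\subsection{Proofs of splitting results}

\begin{theorem}
\label{thm:split}
Let $E$ be a quadratic bundle on $X$ with $w_E(x)\geq\delta(x)+j$ for all $x\in X$. Then $E$ has an isotropic subbundle of rank $j$. If $X$ is affine, then $\HH(\cO^{j})$ is an orthogonal summand of $E$.
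\end{theorem}

\begin{proof}
Let $j\geq1$. By Theorem~\ref{thm:basic} there is a basic isotropic subsheaf $K\subset E$. Choose $m$ such that $K(m)$ is globally generated. By Lemma~\ref{lem:general}, a general section of $K(m)$ is nonzero in every fiber of $E(m)$, so it defines an isotropic line subbundle $N\cong\cO(-m)$. Since $w_{E\red N}=w_E-1$, induction gives an isotropic subbundle of rank $j-1$ in $E\red N$, and we take its preimage in $N^\perp$.

If $X$ is affine, we can take $\cO(1)=\cO$. The subbundle is then free, and over an affine scheme every isotropic subbundle $N$ gives rise to an orthogonal summand $\HH(N)$.
\end{proof}

For a stably metabolic bundle, Theorem~\ref{thm:split} gives an isotropic subbundle whose rank is $d$ less than that of a Lagrangian. The gap is closed by another application of Lemma~\ref{lem:count}.

\begin{theorem}
\label{thm:metabolic}
A stably metabolic quadratic bundle $E$ on $X$ of rank $2n\geq 2d+2$ is metabolic.
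\end{theorem}

\begin{proof}
Let $G$ and $E\perp G$ be metabolic. Then $E\perp G\perp(-G)$ is metabolic. Choose $m$ such that $G(m)$, $E(m)$ and $\Lambda(2m)$ are globally generated, and let $V=\cO(-m)^{\oplus j}$ and $G'$ be as in \eqref{eq:resolve}. The bundle $(E\perp\HH(V))\red G'$ has a Lagrangian, and its preimage is a Lagrangian subbundle $S$ of $\widetilde{E}=E\perp\HH(V)$, of rank and corank $n+j$.

Let $p=(v\colon V\to E,\alpha)$ be general and put $N=\gamma_p(V)$. By Lemma~\ref{lem:count}, the condition $N(x)\cap S(x)\neq0$ has codimension $\geq n>d$. By Lemma~\ref{lem:general} it holds at no point. Thus $N\to\widetilde{E}/S=S^\sharp$ is injective on fibers, and dually $S\to N^\sharp$ is surjective. Its kernel $S\cap N^\perp$ is an isotropic subbundle of rank $n$ whose fibers meet those of $N$ trivially. It therefore maps onto a Lagrangian subbundle of $\widetilde{E}\red N$.

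Finally, $N\oplus V^\sharp\subset\widetilde{E}$ is hyperbolic, so $\widetilde{E}\red N$ is isometric to its orthogonal complement. That complement is the image of the isometric embedding $E\to\widetilde{E}$, $u\mapsto(u,0,-B(u,v(-)))$.
\end{proof}

\subsection{Proofs of cancellation results}

\begin{theorem}
\label{thm:exist}
If $\xi\in\op{GW}(X,\Lambda)$ satisfies $w_\xi(x)\geq\delta(x)$ for all $x\in X$, then $\xi$ is the class of a quadratic bundle.
\end{theorem}

\begin{proof}
Write $\xi=[E]-[\HH(L_1)]-\dots-[\HH(L_j)]$ with line bundles $L_i$. If $j\geq1$, then $w_E=w_\xi+j>\delta$. By Proposition~\ref{prop:line} with $W=\emptyset$, there is $E'$ with $[E']=[E]$ which contains $L_j$ as an isotropic subbundle. Then $[E'\red L_j]=[E]-[\HH(L_j)]$, and we conclude by induction on $j$.
\end{proof}

\begin{theorem}
\label{thm:cancel}
Let $E_0$ and $E_1$ be quadratic bundles on $X$ with $w_{E_0}(x)>\delta(x)$ for all $x\in X$. If $E_0\perp G\sim E_1\perp G$ for some quadratic bundle $G$, or if $[E_0]=[E_1]$ in $\op{GW}(X,\Lambda)$, then $E_0\sim E_1$.
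\end{theorem}

\begin{proof}
By \eqref{eq:stable}, it suffices to treat the first hypothesis. In the notation of \eqref{eq:resolve}, we have $G\perp(-G)\perp\HH(G')\sim\HH(V)$. So we may assume that $G=\HH(V)$, with $V$ a sum of line bundles. Cancelling one summand at a time, we may assume $G=\HH(L)$ for a line bundle $L$.

The concordance from $E_0\perp\HH(L)$ to $E_1\perp\HH(L)$ is a finite chain of bundles on $X\times\Aone$. Let $C$ be the affine curve obtained from the corresponding copies of $\Aone$ by gluing the point $1$ of each copy to the point $0$ of the next, and let $c_0,c_1\in C$ be the two end points. By Milnor patching, the bundles glue to a quadratic bundle $\mathcal{E}$ on $Y=X\times C$ whose fiber at $c_i$ is $E_i\perp\HH(L)$. Let $W=X\times\{c_0,c_1\}$, and let $R$ be the subbundle $L\subset\HH(L)$ at both ends.

We check the hypotheses of Proposition~\ref{prop:line}. Let $y\in Y$ lie over $x\in X$. By Harder's theorem, $\mathcal{E}(y)$ is a scalar extension of $(E_0\perp\HH(L))(x)$. Hence
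\[
w_{\mathcal{E}}(y)\geq w_{E_0}(x)+1>\delta(x)+1\geq\delta(y).
\]
On $W$, the bundle $\mathcal{E}|_W\red R$ consists of $E_0$ and $E_1$. These have isometric fibers by Witt cancellation over fields, so both satisfy $w>\delta$.

Apply the proposition to the pullback of $L$. We obtain $\mathcal{E}'$ with an isotropic subbundle $\mathcal{L}$ isomorphic to this pullback, and $R'\subset\mathcal{E}'|_W$. Denote restrictions to $X\times\{c_i\}$ by a subscript $i$. The bundle $\mathcal{E}'\red\mathcal{L}$ on $X\times C$ shows that $\mathcal{E}'_0\red\mathcal{L}_0\sim\mathcal{E}'_1\red\mathcal{L}_1$. On the other hand, $\mathcal{L}_i\oplus R'_i$ is an isotropic subbundle, and both summands are isomorphic to $L$. Using Lemma~\ref{lem:rees} twice, and then property (2) of the proposition, we get
\[
\mathcal{E}'_i\red\mathcal{L}_i\;\sim\;\bigl(\mathcal{E}'_i\red(\mathcal{L}_i\oplus R'_i)\bigr)\perp\HH(L)\;\sim\;\mathcal{E}'_i\red R'_i\;\sim\;E_i.\qedhere
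\]
\end{proof}

\subsection{Consequences and examples}
\label{sec:consequences}

\begin{corollary}
Let $F$ be algebraically closed. Every quadratic bundle $E$ on $X$ of rank $>2^d+2d$ has an isotropic line subbundle, i.e., the associated quadric bundle has a section. Every Witt class on $X$ is represented by a bundle of rank $\leq2^d+2d$.
\end{corollary}

\begin{proof}
By the Tsen--Lang theorem, anisotropic forms over $\kappa(x)$ have dimension at most $2^{\delta(x)}\leq2^d$. Hence $w_E(x)>d$ for all $x$, and Theorem~\ref{thm:split} applies. The second claim follows, as $E$ and $E\red N$ have the same Witt class.
\end{proof}

The term $2^d$ is necessary, as the Pfister form $\langle\!\langle t_1,\dots,t_d\rangle\!\rangle$ on $\mathbb{G}_{\op{m}}^d$ shows.

From now on, let $\Lambda=\cO$ and let $X$ be smooth. Denote by $\op{GW}(X)_r$ the set of classes which, at the generic points, equal the class of the split form of rank $r$. Such a class is split at every point. Indeed, $\op{GW}$ of a discrete valuation ring injects into $\op{GW}$ of its fraction field, and a regular system of parameters connects any point to a generic point by a chain of such rings. Thus
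\begin{equation}
\label{eq:index}
w_\xi(x)=\lfloor r/2\rfloor\qquad\textrm{for all }\xi\in\op{GW}(X)_r\textrm{ and }x\in X.
\end{equation}
Together with Hensel's lemma, this also shows that $\op{H}^1_{\op{Nis}}(X,\op{O}(r))$ is the set of isometry classes of generically split quadratic bundles of rank $r$. By Harder's theorem, any concordance starting at such a bundle is generically split.

\begin{corollary}
\label{cor:rep}
Let $F$ be perfect, let $X$ be smooth, and let $r\geq2d+2$. Then there are natural bijections
\[
\op{H}^1_{\op{Nis}}(X,\op{O}(r))/{\sim}\;\longrightarrow\;[X,\BO(r)]_{\Aone}\;\longrightarrow\;\op{GW}(X)_r.
\]
\end{corollary}

\begin{proof}
The first map takes a torsor to its classifying map. On a smooth scheme, a Nisnevich $\op{O}(r)$-torsor reduces to $\op{SO}(r)$, since its discriminant cover is generically trivial and hence trivial. So $\op{H}^1_{\op{Nis}}(-,\op{O}(r))$ is $\Aone$-invariant on smooth affine schemes by \cite[Theorem 1]{ahw}. By \cite[Theorem 2.3.5]{ahw}, it agrees on these schemes with $[-,\BO(r)]_{\Aone}$.

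Let $J\to X$ be a Jouanolou device, i.e., a vector bundle torsor with affine total space. The second map is
\[
[X,\BO(r)]_{\Aone}\cong\op{H}^1_{\op{Nis}}(J,\op{O}(r))\to\op{GW}(J)_r\cong\op{GW}(X)_r.
\]
The composite of the two maps is $E\mapsto[E]$. It is bijective by \eqref{eq:index} and Theorems~\ref{thm:exist} and \ref{thm:cancel}. It remains to show that the second map is injective.

Two forms on the affine scheme $J$ with the same class become isometric after adding hyperbolic planes. So it suffices to know that
\[
[X,\BO(r)]_{\Aone}\to[X,\BO(r+2)]_{\Aone}
\]
is injective for all $r\geq2d+2$. The $\Aone$-homotopy fiber of the stabilization map is the Stiefel variety $\op{V}_{2,r+2}$, cf.~\cite[Theorem 2.2.5]{ahw} and \cite[Proposition 2.9]{wendt}. By \cite[Propositions 4.1 and 4.5]{wendt}, it is $\Aone$-$(\lfloor r/2\rfloor-1)$-connected, hence $\Aone$-$d$-connected. The claim follows by obstruction theory, because the Nisnevich site of $X$ has homotopy dimension $\leq d$.
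\end{proof}

Over $\mathbb{C}$, reduction to a maximal compact subgroup associates to a quadratic bundle of rank $r$ a real vector bundle of rank $r$ on $X(\mathbb{C})$, its \emph{topological type}. It is locally constant in families. The topological type of $\HH(V)$ is the real bundle underlying $V$.

\begin{corollary}
Let $X$ be a smooth projective cellular variety of dimension $d$ over $\mathbb{C}$. For $r\geq2d+1$, every real vector bundle of rank $r$ on $X(\mathbb{C})$ is the topological type of a quadratic bundle. For $r\geq2d+2$, two quadratic bundles of rank $r$ with the same topological type are concordant. In this range, the connected components of the moduli stack of $\op{O}(r)$-bundles on $X$ therefore correspond bijectively to the isomorphism classes of real vector bundles of rank $r$.
\end{corollary}

\begin{proof}
By the main theorem of \cite{zibrowius}, the topological type induces an isomorphism $\op{GW}(X)\cong\op{KO}(X(\mathbb{C}))$. Since $X$ has a dense open subset $\mathbb{A}^d$ and $\op{GW}(\mathbb{A}^d_{\mathbb{C}})=\mathbb{Z}$, every class of rank $r$ lies in $\op{GW}(X)_r$. On a complex of dimension $2d$, real bundles of rank $>2d$ are determined by their classes in $\op{KO}$. Now apply \eqref{eq:index} and Theorems~\ref{thm:exist} and \ref{thm:cancel}.
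\end{proof}

The following examples over $\mathbb{C}$ show what goes wrong when the Witt index equals the dimension.

\begin{example}
\label{ex:split}
Let $d\geq2$ be even and let $E=\HH(T_{\mathbb{P}^d}(-1))\perp\langle1\rangle$ on $\mathbb{P}^d$. This has rank $2d+1$, and $w_E(x)=d$ at all points. Suppose that $\cO(m)\subset E$ is an isotropic subbundle. By Lemma~\ref{lem:rees}, the topological type of $E\red\cO(m)$ has total Stiefel--Whitney class
\[
(1+h)^{-1}(1+mh)^{-1}\in\mathbb{F}_2[h]/(h^{d+1}),\qquad\deg h=2.
\]
The coefficient of $h^d$ is $1+m+\dots+m^d$, which is odd. This is impossible for a real bundle of rank $2d-1$. So $E$ has no isotropic line subbundle.
\end{example}

\begin{example}
Let $V$ be an indecomposable bundle of rank $2$ with trivial determinant on $\mathbb{P}^2$. The tensor square of its symplectic form makes $E=V\otimes V$ a quadratic bundle of rank $4$. It is stably metabolic, because the Witt group of $\mathbb{P}^2_{\mathbb{C}}$ is $\mathbb{Z}/2$, cf.~\cite{zibrowius}. Its Lagrangian Grassmannian consists of two copies of $\mathbb{P}(V)$. Extensions of line bundles on $\mathbb{P}^2$ split, so $V$ has no line subbundle, and $E$ is not metabolic.
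\end{example}

\begin{example}
\label{ex:cancel}
On $\mathbb{P}^1$, twists of the Euler sequence give
\[
[\HH(\cO(2))]+[\HH(\cO)]=2[\HH(\cO(1))]=[\HH(\cO(1))]+[\HH(\cO(-1))]=2[\HH(\cO)].
\]
Hence $\HH(\cO(2))$ and $\HH(\cO)$ have the same Grothendieck--Witt class. They are not concordant, since their topological types are the tangent bundle of $\op{S}^2$ and the trivial bundle.
\end{example}

\appendix
\section{On embeddings into quadrics}
\label{sec:embedding}

Let $E$ be the split quadratic space of dimension $2d+3$ over $F$, and let $Q\subset\mathbb{P}(E)$ be its quadric, of dimension $2d+1$. Morphisms $X\to Q$ correspond to isotropic line subbundles of $E\otimes\cO_X$. A maximal isotropic subspace $N\subset E$ has dimension $d+1$, so $N\otimes\cO_X$ is basic if $\dim X=d$. It only yields morphisms to the linear space $\mathbb{P}(N)$, but one general mutation is enough to produce embeddings.

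\begin{theorem}
\label{thm:embed}
Every smooth projective $F$-variety $X$ of dimension $d\geq1$ admits a closed embedding into $Q$.
\end{theorem}

\begin{proof}
Put $n=2d+1$ and $P=P(F^n,E)$. Let $P^\circ\subset P$ be the open subset where $\theta\colon F^n\oplus N\to(F^n)^\sharp$ is surjective and $N\cap v(F^n)^\perp=0$. The first condition fails in codimension $\geq d+1$ by Proposition~\ref{prop:mutation}(3). The second says that a generic $n\times(d+1)$ matrix has full rank, and it fails in codimension $n-d=d+1$.

Take $\cO(1)$ very ample and $V=\cO(-1)^{\oplus n}$, and let $\Pi$ be the space of all pairs $p=(v\colon V\to E\otimes\cO_X,\alpha)$. The set $\Pi^\circ$ of those $p$ which lie in $P^\circ$ at every point of $X$ is open, and it is nonempty by Lemma~\ref{lem:general}. For $p\in\Pi^\circ$, the mutation $K^p$ of $K=N\otimes\cO_X$ is an isotropic subbundle of rank $d+1$, isomorphic to $\ker\theta$, by Proposition~\ref{prop:mutation}.

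Let $X^{[2]}$ be the Hilbert scheme of subschemes of length $2$, which has dimension $2d$. Consider the closed subset
\[
D_p=\{(\zeta,[u])\in X^{[2]}\times Q\mid u\otimes\cO_\zeta\subset K^p|_\zeta\}.
\]
We claim that $\dim D_p\leq2d-1$ for general $p$. Fix a geometric point $(\zeta,[u])$ and consider the scheme
\[
Y_u=\{(a,s,v,\alpha)\in(\mathbb{A}^n\setminus\{0\})\times N\times P\mid va+s=u,\ \theta(a,s)=0\}.
\]
Over $(\mathbb{A}^n\setminus\{0\})\times N$, the first equation imposes $2d+3$ independent affine-linear conditions on $v$. Given these, $\theta(a,s)(a)=q(u)=0$ holds identically by \eqref{eq:q}. So the second equation amounts to $n-1$ independent affine-linear conditions on $\alpha$. Hence $Y_u$ is smooth of dimension
\[
n+(d+1)+\dim P-(2d+3)-(n-1)=\dim P-(d+1).
\]

Trivialize $\cO(1)$ on $\zeta$. If $(\zeta,[u])\in D_p$, then $u=va+s$ for a section $(a,s)$ of $\ker\theta$ over $\zeta$. Here $a$ vanishes nowhere, since otherwise $u\in N\cap v(F^n)^\perp$ at some point. Thus $p|_\zeta\colon\zeta\to P$ lifts to $Y_u$. The scheme of morphisms $\zeta\to Y_u$ has dimension $2\dim Y_u$, so its image in $\op{Mor}(\zeta,P)$ has codimension $\geq2d+2$. By very ampleness, the linear restriction map $\Pi\to\op{Mor}(\zeta,P)$ is surjective. Since $X^{[2]}\times Q$ has dimension $4d+1$, Lemma~\ref{lem:general} gives the claim.

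Fix such a $p$. Choose $m$ so large that the global sections of $K^p(m)$ surject onto its sections over every geometric subscheme of length $\leq2$. A general section $\ell$ of $K^p(m)$ has no zeros, because the rank is $d+1$. It therefore defines a morphism $f\colon X\to Q$. Suppose that $f|_\zeta$ is not an embedding for some geometric point $\zeta$ of $X^{[2]}$. Then $f|_\zeta$ factors through a point $[u]$. This means that $(\zeta,[u])\in D_p$ and that $\ell|_\zeta$ lies in $u\otimes\cO_\zeta(m)$. The latter is a linear condition on $\ell$ of codimension $2d>\dim D_p$. By Lemma~\ref{lem:general}, it holds nowhere for general $\ell$. So the proper morphism $f$ separates points and tangent vectors, and it is a closed embedding.
\end{proof}

\end{document}
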